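\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\newcommand\dbar{\bar\partial}
\newcommand\ca{\mathcal}
\newcommand\red{\mathrm{red}}

\begin{document}
\title[Isomonodromy and a background connection]
{Isomonodromic Deformations and a Background Connection: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bundle with meromorphic connection $(V,\nabla)$, placed inside a fixed
pair $(V_0,\nabla_0)$, can be deformed either isomonodromically or by
letting $(V_0,\nabla_0)$ carry it along. Hurtubise proved that the two
deformations differ by a Hamiltonian vector field. We give a short proof,
which treats the moduli of the curve and the irregular types together.
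The difference is a closed one-form whose $(0,1)$-part is visibly the
gradient of the Hamiltonian, and Stokes' theorem shows that no other part
contributes.
\end{abstract}
\maketitle

\section{Introduction}

When the poles of a linear differential equation move and its monodromy is
held fixed, the coefficients obey nonlinear equations, among them those of
Schlesinger and Painlev\'e. Jimbo, Miwa and Ueno \cite{JMU} extended these
to irregular poles, where the irregular types supply further times. On the
Riemann sphere the Hamiltonian and symplectic nature of the equations is
well understood; see Harnad \cite{Harnad}, Boalch \cite{Boalch}, and
Bertola, Harnad and Hurtubise \cite{BHH}. In higher genus, Levin and
Olshanetsky \cite{LO} obtained Hamiltonian equations for simple poles by
an infinite dimensional reduction, and Krichever \cite{Krichever} obtained
explicit ones in Tjurin parameters.

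A time dependent Hamiltonian describes a motion only after the phase
spaces at different times have been identified. Hurtubise \cite{H} found a
geometric identification. He realises $V$ as a subsheaf of a fixed bundle
$V_0$ with connection $\nabla_0$, and transports $V$ and the polar parts
of $\nabla$ along the isomonodromic deformation of $\nabla_0$. His main
result \cite[Proposition 6.1]{H} is that isomonodromy differs from this
transport by Hamiltonian vector fields, whose Hamiltonians are spectral
invariants of $A=\nabla-\nabla_0$. Wong \cite{Wong} adapted the result and
its proof to principal bundles, and Komyo \cite{Komyo} used a reference
connection for a related purpose in the logarithmic case. The proofs in
\cite{H,Wong} compute the two deformations as \v Cech cocycles, subtract
them, and evaluate the symplectic form by residues at the poles and at the
Tjurin points. In \cite{H} this involves adjusting the Tjurin data to fit
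the deformed bundle back into $V_0$, and a second calculation for the
irregular times.

The idea of this note is to avoid computing the deformations. Regard
$\nabla$ and $\nabla_0$ as flat connections on a smooth surface. A change
$\mu$ of complex structure leaves both untouched under isomonodromy. Under
Hurtubise's transport $A$ must remain of type $(1,0)$, so its variation
$\xi$ has $(0,1)$-part $\mu A$. A tangent vector to the phase space is, up
to a gauge transformation, a $(1,0)$-form $\delta A$. Hence the
Atiyah--Bott pairing of the two is
\[
\int\tr(\xi\wedge\delta A)=\int\tr(\mu A\wedge\delta A)
=\delta\,\tfrac12\!\int\tr(\mu A\wedge A).
\]
The gauge transformation is singular at the Tjurin points, but it takes
values in $\Hom(V,V_0)$, while $\xi$ takes values in the dual bundle, so
no boundary term appears. An irregular time adds one term to $\xi^{0,1}$
and changes nothing else. No transition functions, Tjurin coordinates or
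residues at the Tjurin points are needed.

The theorem, the transport and the use of Serre duality to construct it
are Hurtubise's. Smooth flat connections are used as in Atiyah and Bott
\cite{AB} and Boalch \cite{Boalch}, and the pairing of a Beltrami
differential with a quadratic invariant appears in \cite{LO}. The
description of irregular isomonodromy by a meromorphic gauge
transformation goes back to \cite{JMU}; see also Fedorov \cite{Fedorov}.
Our contribution is the argument by type and Stokes' theorem.

Sections 2 and 3 set up the bundles and the phase spaces, and section 4
describes isomonodromy. Section 5 states and proves the theorem. In some
degrees the background bundles proposed in \cite{H} fail the genericity
condition used there; section 6 explains this and gives a version valid
near any stable bundle.

\section{The background bundle}

Let $\Sigma$ be a compact Riemann surface of genus $g$, with canonical
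bundle $K$. Fix a divisor $D=\sum l_ip_i\geq0$, and a finite set $P$
disjoint from it to hold the auxiliary poles required by non-zero degrees.
Fix a rank $n$ bundle $V_0$ and a connection $\nabla_0$ on it, holomorphic
except for simple poles on $P$.

We consider rank $n$ bundles $V$ with a map $\iota:V\to V_0$ that is
invertible outside a finite set $E$ disjoint from $D\cup P$. The zeros of
$\det\iota$ may have any multiplicity. Put $S=D_\red\cup E\cup P$.
Identifying $V$ with $V_0$ away from $E$ gives inclusions of sheaves
\begin{equation}\label{inclusions}
\Hom(V_0,V)\subset\End(V)\subset\Hom(V,V_0),
\end{equation}
and the trace pairing makes the two outer bundles dual to each other. As
in \cite[\S\S3, 6]{H}, we work where
\begin{equation}\label{generic}
\begin{gathered}
H^1(\Sigma,\Hom(V,V_0))=0,\quad\text{and every global section of}\\
\Hom(V,V_0)\text{ is a $\nabla_0$-constant endomorphism of }V_0.
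\end{gathered}
\end{equation}

The vanishing of $H^1$ implies that $\iota$ extends holomorphically to any
small deformation of $V$, and that $h^0(\Hom(V,V_0))$ stays equal to
$h^0(\End V_0)$. So \eqref{generic} is an open condition on $V$. Two
choices of $\iota$ differ by a $\nabla_0$-constant automorphism of $V_0$,
so neither \eqref{inclusions} nor the meromorphic connection induced by
$\nabla_0$ on $V$ depends on the choice.

\section{Phase spaces}

Let $\ca P$ be the moduli space of triples $(V,f,\nabla)$, where $V$ has
rank $n$ and degree $k$, $f$ is a frame of $V$ over $D_\red$, and $\nabla$
is a connection with poles bounded by $D$. We also allow $\nabla$ simple
poles with fixed scalar residues on $P$; these are invisible on $\End(V)$.
We work near a point where $V$ is simple, for instance stable, so that
$\ca P$ is a manifold. Its tangent and cotangent spaces are the first
hypercohomology groups of the dual complexes
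\[
\End(V)(-D_\red)\xrightarrow{\nabla}\End(V)\otimes K(D),\qquad
\End(V)(-D)\xrightarrow{\nabla}\End(V)\otimes K(D_\red).
\]
The Poisson structure is defined by the inclusion of the second complex in
the first, as in \cite{Markman} and \cite[\S4]{H}. The phase spaces of
\cite{H} are the symplectic leaves obtained by fixing the irregular types.
Hamiltonian vector fields on a leaf can therefore be computed on $\ca P$.

We use Dolbeault representatives (compare \cite[\S3.3]{Wong}). View
$\nabla$ as a flat connection, away from its poles, on a smooth bundle,
and write $d_\nabla$ for its exterior derivative on $\End(V)$-valued
forms. Trivialise a family smoothly, in a way that preserves $f$ and is
holomorphic near $D$. A tangent vector is then represented by the
variation $\alpha$ of $\nabla$. This is a $d_\nabla$-closed one-form,
smooth off $D$, which near $D$ is a meromorphic $(1,0)$-form with poles
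bounded by $D$. A covector is represented by a form $\xi$ of the same kind
with at most simple poles. The duality is
\begin{equation}\label{pairing}
\langle\alpha,\xi\rangle=\frac1{2\pi i}\int_\Sigma\tr(\alpha\wedge\xi),
\end{equation}
where the integrand vanishes near $D$. The Poisson tensor sends the
covector $\xi$ to the vector represented by the same form. Thus, for a
function $H$,
\begin{equation}\label{criterion}
\text{if }dH(\alpha)=\langle\alpha,\xi\rangle\text{ for all }\alpha,
\text{ then }\xi\text{ represents }X_H.
\end{equation}

Let $\ca R\subset\ca P$ be the open set where there is an $\iota$
satisfying \eqref{generic}. Each point of $\ca R$ has a meromorphic
matrix-valued one-form
\[
A=\nabla-\nabla_0,
\]
with poles in $S$. Move in the direction $\alpha$, and let $\sigma$ be the
variation of $\iota$, a smooth section of $\Hom(V,V_0)$. The variation of
$A=\iota\nabla\iota^{-1}-\nabla_0$, as a form on the fixed bundle $V_0$, is
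$\delta A=\alpha-d_\nabla\sigma$. Since $A$ is always of type $(1,0)$, we
have, off $S$,
\begin{equation}\label{slice}
\alpha=\delta A+d_\nabla\sigma,\qquad \delta A\text{ of type }(1,0).
\end{equation}

\section{Varying the moduli}

Choose a coordinate $z$ centred at each $p_i$. At a pole of order
$l\geq2$, suppose that the leading coefficient of $\nabla$ is diagonal in
the frame $f$, with distinct eigenvalues. We recall the classical local
theory; see \cite{BJL}, \cite[\S3]{Boalch} and \cite[\S2]{Boalch2}. There
is a unique formal frame $Y$ with $Y(0)=f$ in which
\[
\nabla=d+dq+\Lambda\,dz/z,
\]
where $\Lambda$ is a constant diagonal matrix and the \emph{irregular
type} $q$ is a diagonal polynomial of degree $l-1$ in $1/z$ without
constant term. On each Stokes sector there is a unique horizontal frame
$\Psi_j=Y_je^{-q}z^{-\Lambda}$ with $Y_j$ asymptotic to $Y$. Existence and
uniqueness hold with parameters as well.

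A deformation is \emph{isomonodromic} if it preserves the $\Lambda$'s, the
framed germs of $\nabla$ at the simple poles, and the constant matrices
that relate the analytic continuations of the $\Psi_j$ and of horizontal
frames elsewhere. These matrices include the monodromy and the Stokes
matrices.

The times are the moduli of $\Sigma$, with the points $p_i$ and the jets
of their coordinates, and the irregular types. We represent a tangent
vector to the space of times by a pair $(\mu,\beta)$:
\begin{itemize}
\item $\mu$ is a smooth Beltrami differential vanishing near $S$. The
deformed curve has $(1,0)$-forms $dz+\epsilon\mu\,d\bar z$, where
$\epsilon^2=0$, and keeps the coordinates at the $p_i$. Every class in
$H^1(\Sigma,T_\Sigma(-D))$ has such a representative.
\item $\beta$ is the variation of $q$ at each multiple pole, a diagonal
polynomial in $1/z$ of degree at most $l-1$ without constant term.
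\end{itemize}
A flat connection defines a holomorphic bundle for any complex structure,
by taking its $(0,1)$-part. So a deformation of $(V,f,\nabla)$ over the
deformed curve is again given by a closed form, the variation of $\nabla$.
Two deformations over the same $\mu$ differ by the tangent vector to
$\ca P$ represented by the difference of their forms.

Around each multiple pole take a small disk, containing no other point of
$S$, on which $A=ZBZ^{-1}$ with $Z$ holomorphic and invertible and $B$
diagonal, its entries ordered as those of $dq$. On these disks set
\[
M=Z\beta Z^{-1},
\]
and set $M=0$ elsewhere. Since $M$ commutes with $A$, the form
$\nabla M=\nabla_0M$ has poles bounded by $D$. Let $\chi$ be a smooth
function supported in the disks and equal to $1$ near their centres.

\begin{lemma}\label{iso}
The isomonodromic lift $v$ of $(\mu,\beta)$ is represented by
$d_\nabla(\chi M)$.
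\end{lemma}

The horizontal frames of $\nabla+\epsilon\,d_\nabla(\chi M)$ are those of
$\nabla$ multiplied on the left by $1-\epsilon\chi M$. This preserves all
the constant matrices relating them, and changes nothing near a simple
pole. It remains to see that canonical frames go to canonical frames.

In the formal frame $Y$ we have $A=dq+\Lambda\,dz/z+O(1)\,dz$. Hence
$z^lA/dz$ is diagonal modulo $z^l$, with distinct eigenvalues at $0$, and
its spectral projections are the coordinate projections modulo $z^l$. As
$\beta=O(z^{1-l})$, we get $Y^{-1}MY=\beta+O(z)$. Therefore, in
\[
(1-\epsilon M)\Psi_j=
Y_j\bigl(1+\epsilon(\beta-Y_j^{-1}MY_j)\bigr)\,
e^{-(q+\epsilon\beta)}z^{-\Lambda},
\]
the factor before the exponential is asymptotic to a formal frame with
constant term $f$, the same for all $j$. By uniqueness these are the
canonical frames of the deformed connection, which has irregular type
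$q+\epsilon\beta$ and the same $\Lambda$. \qed

\section{Hamiltonian flows}

The second lift $v_0$ of $(\mu,\beta)$ is defined in \cite[\S6]{H} as
follows. Deform $(V_0,\nabla_0)$ isomonodromically; for us this means that
$\nabla_0$ does not change as a smooth connection. Near $S$, keep the
subsheaf $V\subset V_0$ and the frame $f$ fixed. Keep also the polar data
of $\nabla$, that is, its class near $S$ modulo holomorphic sections of
$\Hom(V_0,V)\otimes K$, except that at the multiple poles the polar part
is changed by that of $\nabla_0M$.

Thus the smooth map $\iota$ is unchanged, and $\nabla$ becomes
$\nabla+\epsilon\dot A$, where $\dot A$ is smooth off $S$ and
\begin{itemize}
\item[(i)] $d_\nabla\dot A=0$;
\item[(ii)] $\dot A^{0,1}=\mu A$;
\item[(iii)] near $S$, $\dot A-\nabla_0M$ is a holomorphic section of
$\Hom(V_0,V)\otimes K$.
\end{itemize}
Condition (i) is flatness. Condition (ii) says that $A+\epsilon\dot A$ is
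a multiple of $dz+\epsilon\mu\,d\bar z$, so that $\iota$ remains
holomorphic. Condition (iii) is the rule for the polar data.

The Hamiltonians are
\begin{equation}\label{hamiltonians}
H_\mu=\frac1{4\pi i}\int_\Sigma\tr(\mu A\wedge A),\qquad
H_\beta=\sum_{l_i\geq2}\res_{p_i}\tr(\beta B).
\end{equation}
They are holomorphic functions near the given point of $\ca R$, the
eigenvalues in $B$ being ordered by continuity.

\begin{proposition}[Hurtubise]\label{main}
Conditions {\rm(i)--(iii)} determine a unique lift $v_0$, and the
isomonodromic lift $v$ differs from it by a Hamiltonian vector field:

{\rm a)} for a deformation $\mu$ of the curve, the poles and the
coordinate jets,
\[ v^\mu-v_0^\mu=X_{H_\mu}; \]

{\rm b)} for a deformation $\beta$ of the irregular types,
\[ v^\beta-v_0^\beta=X_{H_\beta}. \]
\end{proposition}

We prove both parts at once, with $H=H_\mu+H_\beta$. By Lemma \ref{iso},
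the difference $v_0-v$ is represented by $\xi=\dot A-d_\nabla(\chi M)$. In
terms of $\xi$, conditions (i)--(iii) say exactly that
\begin{equation}\label{xi}
\begin{gathered}
\xi\text{ is a smooth one-form with values in }\Hom(V_0,V),\\
d_\nabla\xi=0,\qquad \xi^{0,1}=m:=\mu A-\dbar\chi\,M.
\end{gathered}
\end{equation}
Note that $m$ vanishes near $S$, and that its coefficient commutes with
that of $A$.

\smallskip\noindent\emph{There is exactly one such $\xi$.}
Writing $\xi=m+a$, we must solve $\dbar a=-d_\nabla m$ for a smooth
section $a$ of $\Hom(V_0,V)\otimes K$. By Serre duality the ambiguity is
$H^1(\Sigma,\Hom(V,V_0))^*=0$, and a solution exists if
$\int\tr(\phi\,d_\nabla m)=0$ for every global holomorphic section $\phi$
of $\Hom(V,V_0)$. Now $d_\nabla m=d_{\nabla_0}m$ because $m$ commutes with
$A$, and $\nabla_0\phi=0$ by \eqref{generic}. So the integrand is the
exact form $d\tr(\phi m)$.

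\smallskip\noindent\emph{The form $m$ is the gradient of $H$.}
The variation of $H_\mu$ is $\frac1{2\pi i}\int\tr(\mu A\wedge\delta A)$.
Next, $\delta B$ is the diagonal part of $Z^{-1}\delta A\,Z$, so the
variation of $H_\beta$ is $\sum\res\tr(M\delta A)$. For a form $\theta$
holomorphic on a punctured disk one has
$\res\theta=-\frac1{2\pi i}\int\dbar\chi\wedge\theta$. Hence
\begin{equation}\label{gradient}
dH(\alpha)=\frac1{2\pi i}\int_\Sigma\tr(m\wedge\delta A).
\end{equation}

\smallskip\noindent\emph{Only $m$ contributes to the pairing.}
Let $\alpha$ be any tangent vector, and substitute \eqref{slice}. Since
$\delta A$ is of type $(1,0)$ and $\xi$ is closed, we have, off $S$,
\begin{equation}\label{key}
\tr(\xi\wedge\alpha)=\tr(m\wedge\delta A)-d\tr(\xi\sigma).
\end{equation}
The form $\tr(\xi\sigma)$ is smooth on all of $\Sigma$, because $\xi$ and
$\sigma$ are smooth with values in dual bundles. Integrating \eqref{key}
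and using \eqref{gradient} gives $dH(\alpha)=\langle\alpha,-\xi\rangle$.
By \eqref{criterion}, $X_H$ is represented by $-\xi$, which is $v-v_0$.
\qed

\smallskip
To recover the formulae of \cite{H}, let $\mu'$ be a \v Cech cocycle,
that is, a holomorphic vector field on punctured disks about the $p_i$.
Take its Dolbeault representative $\mu=-\dbar\chi\,\mu'$, now with a
cut-off $\chi$ at every $p_i$. Then
\[
H_\mu=\tfrac12\sum_i\res_{p_i}\bigl(\mu'\tr A^2\bigr).
\]
In \cite{H} a fixed quadratic differential $Q_0$ is subtracted from
$\tr A^2$, which changes this by a constant. The factor $\frac12$ is
absent there because the pairing used for a) is twice the one used for b).
The function $H_\beta$ is the same as in \cite{H}. Both $v_0$ and $H_\mu$
depend on the representative $\mu$, which specifies how the points of $S$
are carried along. The proposition holds for every representative,
including those coming from cocycles on annuli around $E$.

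\section{A version in every degree}

Proposition \ref{main} holds wherever \eqref{generic} does, and this is
the locus on which \cite{H} works. In some degrees, however, that locus is
empty for the background bundle proposed in \cite[\S2]{H}. There
$k+n(g-1)+1=nt+s$, and $V_0$ is a sum of $s$ line bundles of degree $t+1$
and $n-s$ of degree $t$. Suppose $0<s<n$, and let $L$ be a summand of
degree $t$. By Riemann--Roch, $\Hom(V,L)$ has Euler characteristic
$1-s\leq0$, while $\iota$ gives it a non-zero section. So
$H^1(\Sigma,\Hom(V,V_0))\neq0$. A small change in the construction removes
any restriction on the degree.

Let $V$ be any simple bundle, and take $P$ non-empty. Choose for $V_0$ a
sum of line bundles so positive that $\Hom(V,V_0)$ is globally generated
and has no $H^1$, with any connection $\nabla_0$ having simple poles on
$P$. Choose $\iota$ invertible on $D\cup P$, and fix a holomorphic
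extension of $\iota$ to the local universal deformation of $V$. This
defines $A$, $H_\mu$ and $H_\beta$ on an open set of $\ca P$.

The resulting variations of the subsheaf $\iota(V)$ form a subspace
\[
N\subset H^0\bigl(\Sigma,\Hom(V,V_0)/\End(V)\bigr),
\]
which the coboundary maps isomorphically onto $H^1(\Sigma,\End V)$. By
Serre duality, the residue pairing at $E$ identifies
$H^0(\Sigma,\End(V)\otimes K)$ with $N^*$. We now hold fixed only the
polar data conjugate to $N$. That is, we replace (iii) at $E$ by
\begin{itemize}
\item[(iii$'$)] near $E$, $\dot A$ is a holomorphic section of
$\End(V)\otimes K$, and $\sum_E\res\tr(\dot A\sigma)=0$ for all
$\sigma\in N$.
\end{itemize}

\begin{proposition}
With this definition of $v_0$, Proposition \ref{main} holds near any
simple bundle, of any degree. Where \eqref{generic} holds, the two
definitions agree.
\end{proposition}

We now solve $\dbar a=-d_\nabla m$ in $\End(V)\otimes K$. As $V$ is simple,
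the only obstruction is $\int\tr d_\nabla m$, which is zero. The ambiguity
is $H^0(\Sigma,\End(V)\otimes K)=N^*$, so exactly one solution satisfies
(iii$'$). Formulae \eqref{gradient} and \eqref{key} are unchanged. Choose
the smooth trivialisation of a family to be holomorphic near $E$ as well
as near $D$. Then $\sigma$ is holomorphic near $E$, with class in $N$, and
$\tr(\xi\sigma)$ is meromorphic there with total residue zero. So the last
term of \eqref{key} again integrates to zero. Finally, (iii) implies
(iii$'$), and the last assertion follows from uniqueness. \qed

\end{document}
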